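\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\hh}{\mathfrak h}
\newcommand{\FF}{\mathfrak F}
\newcommand{\ff}{\mathfrak f}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\YY}{\mathcal Y}
\newcommand{\NN}{\mathcal N}
\newcommand{\WW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Spectral asymptotics for three resonant fermions]{Spectral Asymptotics at the Threshold for Three Resonant Fermions in $\R^2$: the Super Efimov Law}
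\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the eigenvalues near the threshold for three identical spinless fermions in the plane, interacting through a radial short-range potential with a $p$-wave resonance at zero energy. All but finitely many negative eigenvalues have angular momentum $\pm1$, and in each of these two sectors
\[
E_n=-\mathcal C\,r_0^{-2}\exp\big(-2e^{3\pi n/4+\theta}\big)\big(1+O(e^{-3\pi n/4})\big).
\]
This proves the double exponential law predicted by Nishida, Moroz and Son, of which only the leading term of $\ln|\ln|E_n||$ had been established. The prefactor is explicit: $r_0$ is a two-body length and $\mathcal C$ is a universal constant. The proof reduces the problem to an integral operator on a half-line, which becomes a Fredholm problem of index one once the value of its kernel at the critical point is split off.
\end{abstract}

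\maketitle

\section{Introduction and main results}

Three identical spinless fermions of unit mass, placed at $r_1,r_2,r_3\in\R^2$, are described in the centre of mass frame by the Jacobi coordinates
\[
x=r_1-r_2,\qquad y=(2r_3-r_1-r_2)/\sqrt3 .
\]
The transposition of the first two particles acts by $x\mapsto-x$, and a cyclic permutation acts by
\[
(P\psi)(x,y)=\psi\Big(-\tfrac12x-\tfrac{\sqrt3}2y,\ \tfrac{\sqrt3}2x-\tfrac12y\Big).
\]
Let $\OO\subset L^2(\R^4)$ consist of the functions that are odd in $x$. The state space is $\HH:=\{\psi\in\OO:P\psi=\psi\}$. For a real radial function $v$ on $\R^2$ we consider the operator
\[
H:=-\Delta_x-\Delta_y+\sum_{i<j}v(r_i-r_j)\quad\text{in }\HH .
\]
A single pair is governed by $h:=-\Delta+v$ in the space $\hh$ of odd functions in $L^2(\R^2)$. The following is assumed throughout.

\medskip
\emph{Condition 1: $|v(x)|\le C\la x\ra^{-\beta}$ for some $\beta>4$; $h\ge0$ in $\hh$; and the equation $(-\Delta+v)\Phi=0$ has bounded non-zero solutions of the form $\Phi_\pm(x)=\phi(|x|)e^{\pm i\arg x}$.}
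\medskip

The last requirement says that $h$ has a $p$-wave resonance at zero energy. An example is the square well $v=-j^2\one_{\{|x|<1\}}$, where $j$ is the first positive zero of the Bessel function $J_0$.

By the HVZ theorem with symmetry \cite[Section XIII.5]{RS}, $\sigma_{\rm ess}(H)=[0,\infty)$. For $\lambda<0$ let $N(\lambda)$ be the number of eigenvalues of $H$ below $\lambda$. Rotations of the plane commute with $H$, so $H$ is reduced by the subspaces $\HH_\ell$ of total angular momentum $\ell\in\mathbb Z$. A reflection shows that its parts in $\HH_\ell$ and $\HH_{-\ell}$ are unitarily equivalent.

In three dimensions, two-body resonances produce infinitely many three-body bound states. This is the Efimov effect \cite{Ef}. It was proved by Yafaev \cite{Ya}, and the logarithmic growth of the counting function was found by Sobolev \cite{So} and Tamura \cite{Ta}. For individual eigenvalues in zero-range models, see \cite{FFT,BFT}.

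Nishida, Moroz and Son \cite{NMS} discovered that resonant fermions in the plane show a different phenomenon, which they named the \emph{super Efimov effect}. From a renormalization group analysis and a separable model, they predicted two sequences of bound states, with $\ell=\pm1$ and energies
\begin{equation}\label{NMS}
E_n\propto\exp\big(-2e^{3\pi n/4+\theta}\big),\qquad n\to\infty .
\end{equation}
The prediction was then examined by hyperspherical methods \cite{VFJZ,GWY}; see also the review \cite{NE}. The best rigorous result known to us is due to Gridnev \cite{Gr}. For non-positive, rapidly decaying potentials he proved that
\begin{equation}\label{Gridnev}
N(\lambda)=\frac8{3\pi}\ln|\ln|\lambda||\,(1+o(1)),\qquad\lambda\uparrow0 .
\end{equation}
This determines the inner exponent in \eqref{NMS} up to an error $o(n)$. It does not give the existence of $\theta$, nor the order of magnitude of $\ln|E_n|$.

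The purpose of this article is to prove \eqref{NMS} as an asymptotic formula for $E_n$ itself. For that, the inner exponent has to be found up to an error $o(e^{-3\pi n/4})$.

\subsection{Main results}

The first theorem locates the sectors in which eigenvalues can accumulate.

\begin{Theorem}\label{finite}
Assume Condition 1. Then $H$ has only finitely many negative eigenvalues in $(\HH_1\oplus\HH_{-1})^\perp$.
\end{Theorem}

The second theorem involves one two-body quantity. The radial equation
\begin{equation}\label{radial}
\phi''+r^{-1}\phi'-r^{-2}\phi=v\phi
\end{equation}
has solutions that behave like $r$ and $r^{-1}$ at infinity, and these asymptotics may be differentiated. We therefore take $\phi$ real, with $r\phi(r)\to1$. Define $\gamma$ and $r_0>0$ by
\begin{equation}\label{r0}
\gamma(k):=-\int_0^\infty v(r)\phi(r)J_1(kr)\,r\dd r,\qquad
\ln\frac1{r_0}:=\int_0^\infty\big(\gamma(k)^2-k^2\one_{(0,1)}(k)\big)\frac{\mathrm dk}{k^3}.
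\end{equation}
The last integral converges by Lemma \ref{twobody}. The length $r_0$ plays the part of the $p$-wave effective range. Finally, set
\begin{equation}\label{const}
\mathcal C:=e^{224/73}\,(3/4)^{1060/73}\approx0.330 .
\end{equation}

\begin{Theorem}\label{main}
Assume Condition 1. Then $H$ has infinitely many negative eigenvalues $E_1\le E_2\le\dots$ in $\HH_1$, and the same ones in $\HH_{-1}$. All but finitely many of them are simple in their sector, and there is $\theta\in\R$ such that
\begin{equation}\label{law}
E_n=-\mathcal C\,r_0^{-2}\exp\big(-2e^{3\pi n/4+\theta}\big)\Big(1+O\big(e^{-3\pi n/4}\big)\Big),\qquad n\to\infty .
\end{equation}
\end{Theorem}

\begin{Remark}
Together, the two theorems sharpen \eqref{Gridnev} to $N(\lambda)=\frac8{3\pi}\ln|\ln|\lambda||+O(1)$. The potential may change sign and may have a van der Waals tail. Nothing is assumed about three-body states at zero energy.
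\end{Remark}

\begin{Remark}
The three-body parameter $\theta$ is not computed here. It can be eliminated: the numbers $\epsilon_n:=r_0^2|E_n|/\mathcal C$ satisfy $\epsilon_{n+1}=\epsilon_n^{\exp(3\pi/4)}(1+o(1))$. We are not aware of an earlier determination of $\mathcal C$, even a formal one.
\end{Remark}

\begin{Remark}
The proof resembles the scheme by which Miranda, Parra and Raikov \cite{MPR} treat a flat band of a lattice operator that touches a dispersive band. They isolate, in a sandwiched resolvent, the finite-rank part of each fibre that is singular at the threshold, and so reach an effective integral operator. They also subtract from the kernel its value at the critical point, and control the rest by H\"older continuity. Here $\Phi_\pm$ take the place of the flat band, and the critical point is the zero of the spectator momentum.

In \cite{MPR} the subtracted term is discarded, at the cost of a bounded error in a counting function. In our problem it causes the whole effect and must be kept; it is handled by Theorem \ref{abstract}. Our starting equation is a form of the Faddeev equations, as in \cite{Ya,So,Gr}. The two-channel system \eqref{system} appears at leading logarithmic order in \cite{NMS}.
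\end{Remark}

\subsection{Notation and structure of the article}

Inner products are antilinear in the first argument, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. We write $\la x\ra=(1+|x|^2)^{1/2}$ and $t_\pm=\max(\pm t,0)$, and we identify $\R^2$ with $\C$. The letter $C$ stands for inessential constants, and $A\asymp B$ means $C^{-1}A\le B\le CA$. We fix
\[
\delta\in(0,1)\ \text{ with }\ 4+2\delta<\beta,\qquad\eta:=\delta/4,\qquad\eps:=\delta/8 .
\]
The energy is $-\kappa^2$, and $L:=\ln(1/\kappa)$. The indicator function of $(-\infty,L)$ is denoted by $\one_L$. Replacing $v$ by $r_0^2v(r_0\,\cdot)$ multiplies the eigenvalues by $r_0^2$ and replaces $\gamma(k)$ by $r_0\gamma(k/r_0)$. Hence we may assume that $r_0=1$, and we do so.

Section \ref{sec:BS} introduces the Birman--Schwinger operator, and Section \ref{sec:line} transfers it to a half-line. Its kernel is studied in Section \ref{sec:kernel}. Theorem \ref{finite} is proved in Section \ref{sec:finite}. Section \ref{sec:abstract} contains a general result on integral operators with a step kernel, from which Theorem \ref{main} is deduced in Section \ref{sec:proof}.

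\section{Analysis of the Birman--Schwinger operator}\label{sec:BS}

\subsection{Integral decomposition}

Write $v=Ju^2$ with $u=|v|^{1/2}$ and $J(x)=\pm1$ radial. Put $G_\kappa:=(-\Delta+\kappa^2)^{-1}$ in $L^2(\R^4)$ and $S:=1+P+P^{-1}$. On $\OO$, the operator $S/3$ is the orthogonal projection onto $\HH$, and it commutes with $G_\kappa$. For $\kappa>0$ define the bounded self-adjoint operator
\[
M(\kappa):=J+uG_\kappa Su\quad\text{in }\OO,
\]
where $J$ and $u$ act in the variable $x$. It is smooth in $L$, and
\begin{equation}\label{mono}
\la a,\partial_LM\,a\ra=\tfrac23\kappa^2\|G_\kappa Sua\|^2\ge0 .
\end{equation}

The Fourier transform in $y$ identifies $\OO$ with $L^2(\R^2;\hh)$. For $k\in\R^2$ let
\[
\chi(k):=(2\pi)^{-1}u(x)\sin(k\cdot x)\in\hh .
\]
Since $\la x\ra^{1+\delta}u\in L^2$, the function $\chi$ is odd and bounded, with a bounded $\delta$-H\"older gradient. In particular, $\|\chi(k)\|\le C\min(|k|,1)$. We define the following operators in $\hh$:
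\begin{gather}
m(\omega):=J+u(-\Delta+\omega^2)^{-1}u=J+\int_{\R^2}\frac{|\chi(k)\ra\la\chi(k)|}{|k|^2+\omega^2}\dd k,\qquad\omega\ge0,\notag\\
Z(p,p',\kappa):=\frac{4\pi\,|\chi(k)\ra\la\chi(k')|}{|p|^2+p\cdot p'+|p'|^2+\frac34\kappa^2},\qquad
k=\frac{p+2p'}{\sqrt3},\quad k'=\frac{2p+p'}{\sqrt3}.\label{Z}
\end{gather}
The integral defining $m$ converges weakly.

\begin{Proposition}\label{BS}
For $\kappa>0$ the map $a\mapsto-G_\kappa Sua$ is a bijection from $\ker M(\kappa)$ onto $\ker(H+\kappa^2)$ that commutes with rotations. Moreover,
\begin{equation}\label{fibre}
(M(\kappa)a)(p)=m\big(\sqrt{|p|^2+\kappa^2}\big)a(p)-\frac1{2\pi}\int_{\R^2}Z(p,p',\kappa)a(p')\dd p' .
\end{equation}
\end{Proposition}

\begin{proof}
On $\HH$ the total potential equals $Sv$, so the eigenvalue equation reads $\psi=-G_\kappa Sv\psi$. The inverse of the stated map is then $\psi\mapsto Ju\psi$.

The reflection $x\mapsto-x$ interchanges $P$ and $P^{-1}$, so these two operators contribute equally to the form of $M(\kappa)$. The full Fourier transform of $ua$ is $-i\la\chi(k),a(p)\ra$. That of $Pua$ is $+i\la\chi(k'),a(p')\ra$, where $p'=\frac{\sqrt3}2k-\frac12p$, so that $k$ and $k'$ are as in \eqref{Z}. Now use $\mathrm dk=\frac43\mathrm dp'$ and $|k|^2+|p|^2=\frac43(|p|^2+p\cdot p'+|p'|^2)$.
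\end{proof}

In particular, the inequality in \eqref{mono} is strict if $0\ne a\in\ker M(\kappa)$.

\subsection{The fibres near the threshold}

Set $\varphi_\pm:=-Ju\Phi_\pm$.

\begin{Lemma}\label{twobody}
The operator $m(\omega)-J$ is compact, norm continuous in $\omega\ge0$, and tends to $0$ as $\omega\to\infty$. For $\omega>0$ the operator $m(\omega)$ is invertible, while $\ker m(0)=\operatorname{span}\{\varphi_+,\varphi_-\}$. Furthermore,
\begin{equation}\label{gamma}
\la\chi(k),\varphi_\pm\ra=\gamma(|k|)e^{\pm i\arg k},\qquad\gamma(|k|)=|k|+O(|k|^{1+\delta}),
\end{equation}
and for $0<\omega\le1$
\begin{equation}\label{mexp}
\|m(\omega)-m(0)\|\le C\omega^2\la\ln\omega\ra,\qquad
\la\varphi_\pm,m(\omega)\varphi_\pm\ra=-2\pi\omega^2\big(\ln\tfrac1\omega+O(\omega^\delta)\big).
\end{equation}
\end{Lemma}

\begin{proof}
For the first sentence, split the integral defining $m$ at $|k|=1$. The inner part is of trace class. The outer part has the form $uf(-i\nabla)u$, with $u$ and $f$ bounded and vanishing at infinity. For $\omega>0$, a vector in $\ker m(\omega)$ would give an eigenfunction of $h$ with eigenvalue $-\omega^2$, so $m(\omega)$ is invertible.

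Since $-\Delta\Phi_\pm=u\varphi_\pm$ and $\Phi_\pm\to0$ at infinity, we have $m(0)\varphi_\pm=0$. Conversely, let $m(0)\varphi=0$ and $\Phi:=(-\Delta)^{-1}u\varphi$. Then $\Phi$ is odd, $\hat\Phi\in L^1$, $\nabla\Phi\in L^2$ and $\varphi=-Ju\Phi$. Hence $\Phi$ is a bounded zero-energy solution with $\int(|\nabla\Phi|^2+v|\Phi|^2)=0$. By Hardy's inequality for odd functions, the inequality $h\ge0$ extends to each angular component of $\Phi$. In angular momentum $j$ the form exceeds the one in angular momentum $1$ by the potential $(j^2-1)|x|^{-2}$. So only $j=\pm1$ can occur, and by \eqref{radial} $\Phi$ is a combination of $\Phi_\pm$.

The first formula in \eqref{gamma} is the integral representation of $J_1$. The second follows from the regularity of $\chi$, because \eqref{radial} gives
\[
\gamma'(0)=-\frac12\int_0^\infty v\phi\,r^2\dd r=-\frac12\big[r^2\phi'-r\phi\big]_0^\infty=1 .
\]
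Finally,
\[
m(\omega)-m(0)=-\omega^2\int_{\R^2}\frac{|\chi(k)\ra\la\chi(k)|}{|k|^2(|k|^2+\omega^2)}\dd k .
\]
This gives \eqref{mexp}, since $\int_0^\infty\gamma(k)^2k^{-1}(k^2+\omega^2)^{-1}\dd k=\ln\frac1{r_0\omega}+O(\omega^\delta)$ by \eqref{r0} and \eqref{gamma}.
\end{proof}

\section{Representation on a half-line}\label{sec:line}

We use the logarithm of the fibre parameter $\omega$ as a variable, rather than that of $|p|$. This makes the diagonal part of \eqref{fibre} independent of $\kappa$. For $\kappa\ge0$ write
\[
\omega=e^{-t},\qquad p=\sqrt{\omega^2-\kappa^2}\,e^{i\vartheta},\qquad t<L,
\]
where $L=\infty$ if $\kappa=0$. Then $\mathrm dp=\omega^2\dd t\dd\vartheta$. Let $\FF:=L^2(\mathbb S^1,\frac{\mathrm d\vartheta}{2\pi};\hh)$. Denote by $Q$ the orthogonal projection onto $\ker m(0)$, acting in $\hh$ or pointwise in $\FF$. With $Q^\perp:=1-Q$ and $\nu:=\|\varphi_\pm\|/\sqrt{2\pi}$, set
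\[
\Lambda(t):=\omega\,Q^\perp+\nu\max(1,\omega)\,Q,\qquad
(U_\kappa f)(p):=(2\pi)^{-1/2}\omega^{-2}\Lambda(t)f(t,\vartheta).
\]
For $\kappa>0$, $U_\kappa$ is an isomorphism from $L^2((-\infty,L);\FF)$ onto $\OO$, and
\begin{equation}\label{Ustar}
(U_\kappa^*a)(t,\vartheta)=\sqrt{2\pi}\,\Lambda(t)a(p),\qquad\|U_\kappa^*a\|\le C\|\max(1,\omega^{-1})a\| .
\end{equation}
Functions on $(-\infty,L)$ are extended by zero to $\R$. With this convention $U_\kappa$, $U_\kappa^*$ and $U_\kappa^{-1}$ are strongly continuous in $\kappa>0$, as one checks on continuous functions of compact support.

By \eqref{fibre}, the operator $B_\kappa:=-U_\kappa^*M(\kappa)U_\kappa$ is given by
\begin{equation}\label{B}
(B_\kappa f)(t)=D(t)f(t)+\int_{-\infty}^L\Lambda(t)Z(p,p',\kappa)\Lambda(t')f(t')\dd t',\qquad
D(t):=-\omega^{-2}\Lambda(t)m(\omega)\Lambda(t).
\end{equation}
Here and below, a kernel that depends on $(\vartheta,\vartheta')$ is regarded as an operator in $\FF$. Our kernels take values of bounded rank in $\hh$, so an estimate that is uniform in the angles also holds in the Hilbert--Schmidt norm on $\FF$.

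We use \eqref{B} to define $B_0f$ pointwise for $f\in\YY_\eps$, where
\[
\YY_a:=\{f:e^{at_+}f\in L^2(\R;\FF)\},\qquad\|f\|_{\YY_a}:=\|e^{at_+}f\| .
\]

\begin{Lemma}\label{lemD}
The operators $D(t)$ are self-adjoint, invertible and norm continuous in $t$. Both $D(t)$ and $D(t)^{-1}$ are uniformly bounded for $t\le0$, and
\begin{equation}\label{Dexp}
D(t)=tQ+D_\infty+O(e^{-\delta t}),\qquad t>0,
\end{equation}
where $D_\infty=Q^\perp D_\infty Q^\perp$ is invertible on $\operatorname{Ran}Q^\perp$. Consequently, for $t>0$,
\begin{equation}\label{Dinv}
\|D(t)^{-1}\|\le C,\qquad\|D(t)^{-1}Q\|\le C\la t\ra^{-1},\qquad\|QD(t)^{-1}Q^\perp\|\le Ce^{-\delta t}.
\end{equation}
\end{Lemma}

\begin{proof}
For $t\le0$ we have $D=-(Q^\perp+\nu Q)m(\omega)(Q^\perp+\nu Q)$, and Lemma \ref{twobody} applies. Let $t>0$. Rotation invariance gives $\la\varphi_+,m(\omega)\varphi_-\ra=0$. Hence, by \eqref{mexp},
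\[
QDQ=(t+O(e^{-\delta t}))Q,\qquad Q^\perp DQ=O(\la t\ra e^{-t}),\qquad Q^\perp DQ^\perp=-m(0)+O(\la t\ra e^{-2t}).
\]
This is \eqref{Dexp} with $D_\infty=-m(0)$. A Neumann series gives \eqref{Dinv} for large $t$, and continuity gives it for the remaining $t$.
\end{proof}

All these operators commute with simultaneous rotations of $x$ and $\vartheta$. Let $\FF=\bigoplus_\ell\FF_\ell$ be the corresponding decomposition. The space $Q\FF_1$ has the orthonormal basis
\begin{equation}\label{basis}
\be_1:=\varphi_+/\|\varphi_+\|,\qquad\be_2:=e^{2i\vartheta}\varphi_-/\|\varphi_-\| .
\end{equation}
The operators also commute with the conjugation $f(\vartheta,x)\mapsto\overline{f(-\vartheta,\bar x)}$, which preserves $\FF_1$ and fixes $\be_1$ and $\be_2$. The word \emph{real}, applied to vectors and operators, refers to this conjugation.

\section{Preliminary computations: the kernel at the critical point}\label{sec:kernel}

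Write $\xi=(p,p',\kappa)\in\R^5\setminus\{0\}$. Let $Z^0$ be obtained from \eqref{Z} by replacing $\chi$ with its linear part at the origin. It is smooth and homogeneous of degree zero.

\begin{Lemma}\label{lemZ}
We have $\|Z(\xi)\|\le C\la\xi\ra^{-2}$, and $\|Z(\xi)-Z^0(\xi)\|\le C|\xi|^\delta$ for $|\xi|\le2$. Moreover,
\begin{align}
\|Z(\xi+\tau)-Z(\xi)\|&\le C\la\xi\ra^{-2}\frac{|\tau|}{\min(|\xi|,1)}&&\text{if }|\xi+\tau|\asymp|\xi|,\label{Z1}\\
\|Z(\xi+\tau)+Z(\xi-\tau)-2Z(\xi)\|&\le C\la\xi\ra^{-2}\Big(\frac{|\tau|}{\min(|\xi|,1)}\Big)^{1+\delta}&&\text{if }|\xi\pm\tau|\asymp|\xi|.\label{Z2}
\end{align}
\end{Lemma}

\begin{proof}
The denominator in \eqref{Z} is a positive definite quadratic form in $\xi$. The numerator is bounded and has a bounded $\delta$-H\"older gradient. For $|\xi|\le2$ it differs from its quadratic part by $O(|\xi|^{2+\delta})$. Its gradient is then $O(|\xi|)$, and changes by $O(|\tau|+|\xi||\tau|^\delta)$ under an increment $|\tau|\le|\xi|/2$. This proves the first two bounds. By Taylor's formula it also proves \eqref{Z1} and \eqref{Z2} for $|\tau|\le\frac12\min(|\xi|,1)$. For larger $\tau$ they follow from the bound on $\|Z\|$.
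\end{proof}

The next lemma shows that $\kappa$ enters $B_\kappa$ mainly through the position of the endpoint $L$.

\begin{Lemma}\label{lemE}
For large $L$ we have $B_\kappa=\one_LB_0\one_L+\mathcal E_L$, where
\begin{equation}\label{E}
\|\mathcal E_L-\mathcal E_L^\sharp\|\le Ce^{-\eta L},\qquad\mathcal E_L^\sharp=Q\mathcal E_L^\sharp Q,\qquad
\|\mathcal E_L^\sharp(t,t')\|\le Ce^{(t+t')/2-L}\one_{(0,L)^2}(t,t')
\end{equation}
for some integral operator $\mathcal E_L^\sharp$. The first norm is the operator norm in $L^2(\R;\FF)$.
\end{Lemma}

\begin{proof}
Let $\Omega:=\max(\omega,\omega')$. For fixed $t,t'<L$ and fixed angles, the arguments of $Z$ in $B_\kappa$ and in $B_0$ have length $\asymp\Omega$, and they differ by at most $\sqrt3\kappa$. We apply \eqref{Z1}. If $\min(t,t')<0$, it gives $\|\mathcal E_L(t,t')\|\le C\kappa e^{-|t_--t'_-|}$. On $(0,L)^2$ it gives
\[
\|\mathcal E_L(t,t')\|\le C\kappa/\Omega\le Ce^{(t+t')/2-L}.
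\]
There the blocks that contain $Q^\perp$ carry an extra factor $\omega$ or $\omega'$, so they are $O(\kappa)$. Let $\mathcal E_L^\sharp$ be the $QQ$ block on $(0,L)^2$. By Schur's test, the rest has norm $O(\kappa L)$.
\end{proof}

The kernel of $B_0$ does not decay as $t'\to\infty$, that is, as $p'$ approaches the critical point $0$. Its limit is
\[
\WW(t):=\nu\Lambda(t)Z(p,0,0)Q,\qquad\|\WW(t)\|\le Ce^{-t_-}.
\]
We subtract this value and its adjoint, and define
\begin{equation}\label{R}
R(t,t'):=\Lambda(t)Z(p,p',0)\Lambda(t')-\one_{\{t'>t_+\}}\WW(t)-\one_{\{t>t'_+\}}\WW(t')^* .
\end{equation}
The kernel of $\WW(t)$ is independent of $\vartheta'$. So $\WW(t)$ vanishes on the orthogonal complement of the two constant functions $\varphi_\pm\in\FF_{\pm1}$. Therefore
\begin{equation}\label{Wrank}
\WW(t)=0\ \text{ on }\FF_\ell\text{ for }\ell\ne\pm1,\qquad\WW(t)=|w(t)\ra\la\be_1|\ \text{ on }\FF_1,
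\end{equation}
where $w(t):=\WW(t)\be_1$.

\begin{Lemma}\label{lemR}
The operator $R$ is self-adjoint, and its compression to $(-\infty,0)$ is compact. There is a function $K=QKQ$ with $\|K(\sigma)\|_2\le Ce^{-|\sigma|}$ such that
\begin{equation}\label{Rbounds}
\begin{aligned}
\|R(t,t')\|_2&\le Ce^{-|t-t'|}&&\text{for }t,t'\in\R,\\
\|R(t,t')-K(t'-t)\|_2&\le Ce^{-\eta(t+t')}&&\text{for }t,t'>0.
\end{aligned}
\end{equation}
These properties and Lemma \ref{lemD} imply that $D^{-1}R$ is compact in $\YY_0$ and in $\YY_{-\eps}$.
\end{Lemma}

\begin{proof}
For $t,t'\le0$ the kernel is $O(\omega\omega'/\Omega^2)=O(e^{-|t-t'|})$. For $t'>t_+$ it equals
\[
\nu\Lambda(t)\big(Z(p,p',0)-Z(p,0,0)\big)Q+\omega'\Lambda(t)Z(p,p',0)Q^\perp,
\]
which is $O(\omega'/\omega)$ by Lemma \ref{lemZ}. The region $t>t'_+$ is symmetric to this one.

For $t,t'>0$, replace $Z$ by $Z^0$ and $\Lambda$ by $\nu Q$ in all three terms of \eqref{R}. By homogeneity the result is a function $K(t'-t)$, and the argument above shows that it is $O(e^{-|t-t'|})$. The replacement causes an error $O(e^{-\delta\min(t,t')})$. The geometric mean of this bound and of $Ce^{-|t-t'|}$ gives the second line of \eqref{Rbounds}.

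Up to isomorphisms, the compression of $R$ to $(-\infty,0)$ is $\one_{\{|p|>1\}}uG_0(P+P^{-1})u\one_{\{|p|>1\}}$. The part of $G_0$ on which $|k|^2+|p|^2\le n$ contributes a Hilbert--Schmidt operator, and the rest has norm $O(1/n)$. So this compression is compact.

Outside the quadrant $t,t'\le0$, the kernel of $D^{-1}R$ is bounded by $C\la t\ra^{-1}e^{-|t-t'|}+Ce^{-\eta(|t|+|t'|)}$, because of \eqref{Dinv}. Since $\eps<\eta$, this part is Hilbert--Schmidt in both spaces.
\end{proof}

It remains to compute the limiting kernels in the sector $\ell=1$.

\begin{Lemma}\label{explicit}
For $t>0$ we have $w(t)=\frac43(\be_1+\be_2)+O(e^{-\delta t})$. In the basis \eqref{basis},
\begin{equation}\label{Khat}
\widehat K:=\int_\R K(\sigma)\dd\sigma=
\begin{pmatrix}-2\ln\frac43&-\frac23\\[.3em]-\frac23&4-14\ln\frac43\end{pmatrix}.
\end{equation}
\end{Lemma}

\begin{proof}
Take $p=\omega$, $p'=\omega'e^{i\alpha}$ and $\sigma=t'-t$. By \eqref{gamma}, the matrix of $\nu^2QZ^0Q$ on $Q\FF_1$ is the mean over $\alpha$ of
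\[
\frac{2}{3\,\omega\omega'(2\cosh\sigma+\cos\alpha)}
\begin{pmatrix}\omega+2\omega'e^{-i\alpha}\\ \omega+2\omega'e^{i\alpha}\end{pmatrix}
\begin{pmatrix}2\omega+\omega'e^{i\alpha},&2\omega e^{2i\alpha}+\omega'e^{i\alpha}\end{pmatrix}.
\]
As $\omega'\to0$, the first column of the mean tends to $(\frac43,\frac43)$ and the second tends to zero. This gives the statement on $w$. Let
\[
I_j(\sigma):=\frac1{2\pi}\int_0^{2\pi}\frac{\cos j\alpha\dd\alpha}{2\cosh\sigma+\cos\alpha},\qquad\hat I_j:=\int_\R I_j(\sigma)\dd\sigma .
\]
These functions are even, and they satisfy $2\cosh\sigma\,I_0=1-I_1$ and $2\cosh\sigma\,I_2=-\frac12(I_1+I_3)$. Multiplying out and subtracting the two step functions, we get
\[
K_{11}=2I_1,\qquad K_{22}=2I_3,\qquad
K_{21}=\tfrac43\big(e^\sigma I_0-\one_{\{\sigma>0\}}\big)+\tfrac{10}3I_1+\tfrac43e^{-\sigma}I_2,
\]
and $K_{12}(\sigma)=K_{21}(-\sigma)$. The same two identities give
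\[
\int_\R\big(e^\sigma I_0-\one_{\{\sigma>0\}}\big)\dd\sigma=-\tfrac12\hat I_1,\qquad
\int_\R e^{-\sigma}I_2\dd\sigma=-\tfrac14(\hat I_1+\hat I_3).
\]
Hence $\widehat K_{12}=\widehat K_{21}=\frac13(7\hat I_1-\hat I_3)$.

With $z=\frac12\cos\alpha$ we have
\[
\int_\R\frac{\mathrm d\sigma}{2\cosh\sigma+\cos\alpha}=\frac{\frac\pi2-\arcsin z}{\sqrt{1-z^2}},\qquad
\frac{\arcsin z}{\sqrt{1-z^2}}=\sum_{n\ge0}\frac{(2n)!!}{(2n+1)!!}z^{2n+1}.
\]
Only the part that is odd in $z$ contributes to $\hat I_1$ and $\hat I_3$. The mean of $\cos^{2n+1}\alpha\,\cos\alpha$ is $\frac{(2n+1)!!}{(2n+2)!!}$, and the mean of $\cos^{2n+1}\alpha\,\cos3\alpha$ is $\frac n{n+2}$ times this number. Therefore
\[
\hat I_1=-\sum_{n\ge0}\frac{4^{-n-1}}{n+1}=-\ln\tfrac43,\qquad
\hat I_3=-\sum_{n\ge0}\frac{n\,4^{-n-1}}{(n+1)(n+2)}=2-7\ln\tfrac43,
\]
and \eqref{Khat} follows.
\end{proof}

\section{Proof of the main result for angular momenta $\ell\ne\pm1$}\label{sec:finite}

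We begin with a finite-rank modification that is used again in Section \ref{sec:proof}. Given $\zeta_1,\dots,\zeta_d\in C_c^1(\R^2\setminus\{0\};\hh)$, put
\begin{equation}\label{Xi}
\Xi:=\sum_j|\zeta_j\ra\la\zeta_j|,\qquad\Xi_0:=\sum_j|U_0^*\zeta_j\ra\la U_0^*\zeta_j| .
\end{equation}
By \eqref{Ustar}, the functions $U_0^*\zeta_j$ are bounded and compactly supported in $t$, and $U_\kappa^*\Xi U_\kappa=\Xi_0+O(\kappa^2)$. In particular, $R-\Xi_0$ has the properties listed in Lemma \ref{lemR}, with the same $K$.

\begin{proof}[Proof of Theorem \ref{finite}]
We work in the sum of all sectors $\ell\ne\pm1$. There $B_0=D+R$ by \eqref{Wrank}. Let $\NN$ be the kernel of $1+D^{-1}R$ in $\YY_0$. By Lemma \ref{lemR} it has a finite basis $g_1,\dots,g_d$. Choose the $\zeta_j$ in these sectors so that the matrix $\la U_0^*\zeta_i,g_j\ra$ is invertible.

Suppose that $f\in\YY_0$ and $(B_0-\Xi_0)f=0$. Pairing with the $g_j$ and using the symmetry of $B_0$, we find $\la U_0^*\zeta_i,f\ra=0$ for all $i$. Then $f\in\NN$, and so $f=0$. Thus $1+D^{-1}(R-\Xi_0)$ is invertible.

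By \eqref{Dinv} and \eqref{E}, $\|D^{-1}\mathcal E_L\|=O(1/L)$. By compactness, $\one_LD^{-1}(R-\Xi_0)\one_L$ converges in norm to $D^{-1}(R-\Xi_0)$. It follows that $\widetilde M:=M(\kappa)+\Xi$ is invertible for all $L>L_0$, if $L_0$ is large.

For these $L$, the kernel of $M(\kappa)$ is isomorphic to that of the Hermitian $d\times d$ matrix
\[
\big(\delta_{ij}-\la\zeta_i,\widetilde M^{-1}\zeta_j\ra\big)_{i,j}.
\]
By \eqref{mono} this matrix is non-decreasing in $L$. So each of its $d$ ordered eigenvalues vanishes on a connected set. That set contains at most one point, since the negative spectrum of $H$ is discrete. By Proposition \ref{BS}, these sectors contain at most $d$ eigenvalues of $H$ in $(-e^{-2L_0},0)$.
\end{proof}

\section{Eigenvalue asymptotics for integral operators with a step kernel}\label{sec:abstract}

In this section $\FF$ is any Hilbert space with a conjugation, and $Q$ is the projection onto the span of two real orthonormal vectors $\be_1,\be_2$. We write $f_1:=\la\be_1,f\ra$ and consider
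\begin{equation}\label{step}
(Bf)(t):=D(t)f(t)+(Rf)(t)+w(t)\int_{t_+}^\infty f_1\dd t'+\one_{\{t>0\}}\,\be_1\int_{-\infty}^t\la w,f\ra\dd t' .
\end{equation}
This expression is symmetric on $\YY_\eps$. We study the operators $B^L:=\one_LB\one_L+\mathcal E_L$ in $L^2((-\infty,L);\FF)$.

\medskip
\emph{Condition 2: $D$, $R$, $w$ and $\mathcal E_L$ are real, and:}
\begin{itemize}
\item[(a)] \emph{$D$ and $R$ have the properties stated in Lemmas \ref{lemD} and \ref{lemR};}
\item[(b)] \emph{$\|w(t)\|\le Ce^{-t_-}$, and $w(t)=s(\be_1+\be_2)+O(e^{-\delta t})$ for $t>0$, with some $s>0$;}
\item[(c)] \emph{$\mathcal E_L=\one_L\mathcal E_L\one_L$ is strongly continuous in $L$ and satisfies \eqref{E};}
\item[(d)] \emph{the equation $Bf=0$ has no non-zero solution in $\YY_\eps$.}
\end{itemize}
\medskip

The matrix $\widehat K=\int_\R K$ is real and symmetric. Set
\begin{equation}\label{cstar}
c_*:=\frac{\widehat K_{11}+\widehat K_{22}}2+\frac{\frac12(\widehat K_{11}-\widehat K_{22})+2s\widehat K_{12}}{1+4s^2}.
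\end{equation}

\begin{Theorem}\label{abstract}
Assume Condition 2. There are $\theta\in\R$ and a sequence
\begin{equation}\label{tn}
t_n=e^{\pi n/s+\theta}-c_*+O(e^{-\pi n/s}),
\end{equation}
and, for large $L$, real functions $f_L\in L^2((-\infty,L);\FF)$ and real numbers $\ff(L)$, both continuous in $L$, with the following properties.
\begin{itemize}
\item[(i)] $B^Lf_L=-\ff(L)\one_Lw$. The kernel of $B^L$ is trivial if $\ff(L)\ne0$, and is the line $\C f_L$ if $\ff(L)=0$.
\item[(ii)] Every large zero of $\ff$ lies within $O(1/t_n)$ of some $t_n$.
\item[(iii)] For large $n$, the function $\ff$ changes sign on $[t_n-1,t_n+1]$, and $(-1)^n\la f_L,\one_Lw\ra>0$ on this interval.
\end{itemize}
\end{Theorem}

The idea is to treat the integral $\int_0^\infty f_1$ as an independent unknown $z$. What remains of the step kernel is then of Volterra type, and it is compact after multiplication by $D^{-1}$ in a space that allows exponential growth. For $(f,z)\in\YY_{-\eps}\oplus\C$ set
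\begin{gather*}
F(t):=z-\int_0^{t_+}f_1\dd t',\qquad W(t):=\one_{\{t>0\}}\int_{-\infty}^t\la w,f\ra\dd t',\\
T(f,z):=D^{-1}(Rf+Fw+W\be_1),\qquad\cA(f,z):=f+T(f,z).
\end{gather*}
If $f\in\YY_\eps$ and $z=\int_0^\infty f_1$, then $\cA(f,z)=D^{-1}Bf$.

\begin{Lemma}\label{fredholm}
Under {\rm(a)} and {\rm(b)}, the operator $T:\YY_{-\eps}\oplus\C\to\YY_{-\eps}$ is compact, so that $\cA$ is Fredholm of index one. If {\rm(d)} holds as well, then $\cA$ is onto, and its kernel is spanned by one real vector $(f_*,z_*)$.
\end{Lemma}

\begin{proof}
The term $D^{-1}R$ is compact by Lemma \ref{lemR}, and $z$ enters through an operator of rank one. For $t>0$, both $D^{-1}w$ and $D^{-1}\be_1$ are $O(\la t\ra^{-1})$. After conjugation by the weight, the two Volterra terms therefore have kernels bounded by $C\la t\ra^{-1}e^{-\eps|t-t'|}$. So they are Hilbert--Schmidt.

Let $\tilde g\in\YY_\eps$ annihilate the range of $\cA$, and put $g:=D^{-1}\tilde g\in\YY_\eps$. Then $\la g,Bf\ra=0$ for every compactly supported $f$. Hence $Bg=0$, and $g=0$ by (d).
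\end{proof}

\begin{Lemma}\label{phase}
Let $F_*$ and $W_*$ correspond to $(f_*,z_*)$. Then $\|f_*(t)\|\le C\la t\ra^{-1}$ for $t>0$. For large $t$,
\[
Y:=(sF_*+W_*,\ sF_*)=|Y|(\cos\Theta,\sin\Theta),
\]
where $|Y|$ has a positive limit and $\Theta'=s/t+O(t^{-2})$. The points $t_n$ defined by $\Theta(t_n)=\pi n$ satisfy \eqref{tn} for some $\theta\in\R$.
\end{Lemma}

\begin{proof}
\emph{Step 1: a system in $\R^2$.} By the Cauchy--Schwarz inequality, $Rf_*$, $F_*$ and $W_*$ are $O(e^{\eps t})$ for $t>0$. The equation $\cA(f_*,z_*)=0$ gives the same bound for $f_*$. Now insert \eqref{Dexp}, \eqref{Rbounds} and (b) into this equation. Its $Q^\perp$ component gives $Q^\perp f_*=O(e^{-\eta t})$. For $q:=Qf_*\in\R^2$ we obtain
\begin{equation}\label{system}
t\,q(t)+\int_0^\infty K(t'-t)q(t')\dd t'+Y(t)=O(e^{-\eta t}),\qquad
Y'=s\mathcal Jq+O(e^{-\eta t}),
\end{equation}
where $\mathcal J(q_1,q_2):=(q_2,-q_1)$. The second relation follows from $F_*'=-q_1$ and $W_*'=\la w,f_*\ra$.

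\emph{Step 2: $Y$ is bounded.} For $t\ge t_0\ge1$ let
\[
\mu(t):=\sup_{t'\ge t_0}e^{-|t-t'|/2}|q(t')|,
\]
which is finite. By the bound on $K$ and the second relation in \eqref{system}, for $t'\ge t_0$ we have
\[
\Big|\int_0^\infty K(t''-t')q(t'')\dd t''\Big|+|Y(t')|\le|Y(t)|+Ce^{|t-t'|/2}\mu(t)+C_{t_0}e^{-\eta\min(t,t')},
\]
with $C$ independent of $t_0$. Insert this into the first relation, taken at $t'$. The result is
\[
\mu(t)\le\frac C{t_0}\,\mu(t)+\frac Ct\,|Y(t)|+C_{t_0}e^{-\eta t}.
\]
We fix $t_0$ so large that the first term can be absorbed. Then \eqref{system} becomes
\begin{equation}\label{rough}
t\,q=-Y+O\big(|Y|/t+e^{-\eta t}\big),\qquad
Y'=-\frac st\,\mathcal JY+O\big(|Y|/t^2+e^{-\eta t}\big).
\end{equation}
Since $\mathcal J$ is antisymmetric, $|Y|'=O(|Y|/t^2+e^{-\eta t})$. So $|Y|$ is bounded and has a limit, and $f_*=O(1/t)$.

\emph{Step 3: the limit is positive.} If it were zero, integration from $t$ to $\infty$ would give
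\[
\sup_{t'\ge t}|Y(t')|\le\frac Ct\sup_{t'\ge t}|Y(t')|+Ce^{-\eta t}.
\]
Then $Y$ and $f_*$ would be $O(e^{-\eta t})$. In particular $f_*\in\YY_\eps$ and $z_*=\int_0^\infty(f_*)_1$, so that $Bf_*=0$. By (d) we would have $(f_*,z_*)=0$, which is false.

\emph{Step 4: the phase.} By \eqref{rough}, $q=-Y/t+O(t^{-2})$ and $(Y/t)'=O(t^{-2})$. Since $K$ decays exponentially, the integral in \eqref{system} equals $-\widehat KY(t)/t+O(t^{-2})$. Therefore
\[
q=-\frac Yt+\frac{\widehat KY}{t^2}+O(t^{-3}).
\]
With $\mathbf n:=(\cos\Theta,\sin\Theta)$, the second relation in \eqref{system} now gives
\[
\Theta'=-\frac{s\,\mathbf n\cdot q}{|Y|}+O(e^{-\eta t})=\frac st-\frac s{t^2}\,\mathbf n\cdot\widehat K\mathbf n+O(t^{-3}).
\]
Hence there is $\theta\in\R$ such that
\begin{equation}\label{Theta}
\frac{\Theta(t)}s=\ln t-\theta+\int_t^\infty\mathbf n\cdot\widehat K\mathbf n\,\frac{\mathrm dt'}{t'^2}+O(t^{-2}).
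\end{equation}
For $t'\ge t_n$ we have $\Theta(t')=\pi n+s\ln(t'/t_n)+O(1/t_n)$. Moreover,
\begin{gather*}
\mathbf n\cdot\widehat K\mathbf n=\tfrac12(\widehat K_{11}+\widehat K_{22})+\tfrac12(\widehat K_{11}-\widehat K_{22})\cos2\Theta+\widehat K_{12}\sin2\Theta,\\
\int_1^\infty x^{2is-2}\dd x=\frac{1+2is}{1+4s^2}.
\end{gather*}
So at $t=t_n$ the integral in \eqref{Theta} equals $c_*/t_n+O(t_n^{-2})$. Thus $\pi n/s+\theta=\ln(t_n+c_*)+O(t_n^{-2})$, which is \eqref{tn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
On $\YY_{-\eps}\oplus\C$ define
\[
\cA_L(f,z):=f+\one_LT(\one_Lf,z)+D^{-1}\mathcal E_Lf .
\]
For $t<L$ we have $F(t)=F(L)+\int_{t_+}^Lf_1$. Hence
\begin{equation}\label{equiv}
\cA_L(f,z)=0\quad\Longleftrightarrow\quad f=\one_Lf\ \text{ and }\ B^Lf=-F(L)\one_Lw .
\end{equation}
By \eqref{Dinv} and \eqref{E}, the norm of $D^{-1}\mathcal E_L$ in $\YY_{-\eps}$ is $O(L^{-1}+e^{(\eps-\eta)L})$. As $T$ is compact, $\cA_L\to\cA$ in norm.

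Choose a real bounded functional $\mathfrak l$ with $\mathfrak l(f_*,z_*)=1$ that depends only on $z$ and on the values of $f$ in a bounded interval. By Lemma \ref{fredholm}, the operator $(\cA,\mathfrak l)$ is invertible in $\YY_{-\eps}\oplus\C$. So is $(\cA_L,\mathfrak l)$ for large $L$, with a uniformly bounded inverse. Thus $\ker\cA_L$ is spanned by
\[
(f_L,z_L):=(\cA_L,\mathfrak l)^{-1}(0,1).
\]
This vector is real. It is continuous in $L$ because $\cA_L$ is strongly continuous. With $\ff(L):=z_L-\int_0^L(f_L)_1$, assertion (i) follows from \eqref{equiv}.

We next compare $f_L$ with $f_*$. For $t<L$, the values $F_*(t)$ and $W_*(t)$ depend only on $\one_Lf_*$ and $z_*$. Therefore
\[
\cA_L(\one_Lf_*,z_*)=D^{-1}\big(\mathcal E_Lf_*-\one_LR(1-\one_L)f_*\big).
\]
Recall that $f_*$ and $D^{-1}Q$ are both $O(\la t\ra^{-1})$ for $t>0$. So the contributions of $\mathcal E_L^\sharp$ and of $K$ are bounded by
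\[
C\la t\ra^{-1}L^{-1}e^{(t-L)/2}\one_{(0,L)}(t).
\]
The remaining contributions have $L^2$ norm $O(e^{-\eta L})$. The whole expression therefore has norm $O(L^{-2}e^{-\eps L})$ in $\YY_{-\eps}$, and so
\[
\|f_L-\one_Lf_*\|_{\YY_{-\eps}}+|z_L-z_*|\le CL^{-2}e^{-\eps L}.
\]
The functionals $(f,z)\mapsto F(L)$ and $(f,z)\mapsto W(L)$ have norm $O(e^{\eps L})$. We conclude that
\[
\ff(L)=s^{-1}|Y(L)|\sin\Theta(L)+O(L^{-2}),\qquad
\la f_L,\one_Lw\ra=|Y(L)|\big(\cos\Theta(L)-\sin\Theta(L)\big)+O(L^{-2}).
\]
Since $|Y|$ has a positive limit and $\Theta'(L)\sim s/L$, assertions (ii) and (iii) follow.
\end{proof}

\section{Proof of the main result for angular momenta $\ell=\pm1$}\label{sec:proof}

We work in the sector $\ell=1$. By \eqref{R} and \eqref{Wrank}, $B_0$ has the form \eqref{step}. The results of Sections \ref{sec:line} and \ref{sec:kernel} give parts (a)--(c) of Condition 2, with $s=\frac43$. Part (d) may fail, so we first have to deal with
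\[
\NN:=\{g\in\YY_\eps:B_0g=0\}.
\]
This space has finite dimension by the first part of Lemma \ref{fredholm}.

\subsection{Bound states at zero energy}

\begin{Lemma}\label{zero}
Let $0\ne g\in\NN$ and $a:=U_0g$. Then $a\in\OO$, and as $\kappa\downarrow0$
\[
\lim\kappa^{-2}\la a,M(\kappa)a\ra\in(-\infty,0),\qquad\|U_\kappa^*M(\kappa)a\|\le C\kappa^{1+\eta}L^{1/2}.
\]
\end{Lemma}

\begin{proof}
\emph{Step 1: decay.} Put $b:=\Lambda g$ and $I(t):=\int_\R Z(p,p',0)b(t')\dd t'$, so that $g=-D^{-1}\Lambda I$. By Lemma \ref{lemZ}, $I$ is bounded for $t>0$. As $t\to\infty$ it converges to the value $I_\infty$ obtained by setting $p=0$. Then $g=-\nu t^{-1}QI_\infty+o(t^{-1})$, and $g\in\YY_\eps$ forces $QI_\infty=0$.

The vectors \eqref{basis} are invariant under $\vartheta\mapsto\vartheta+\pi$. So only the part of $Z$ that is even in $p$ contributes to $QI=Q(I-I_\infty)$. For $t'<t$ we use \eqref{Z2} with $\xi=(0,p',0)$ and $\tau=(p,0,0)$. For $t'>t$ we use the boundedness of $Z$. By \eqref{Dinv}, the contribution of $Q^\perp I$ to $b=-\Lambda D^{-1}\Lambda I$ is $O(e^{-(1+\delta)t})$. Altogether, for $t>0$,
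\begin{equation}\label{boot}
\|b(t)\|\le\frac C{\la t\ra}\Big(\int_t^\infty\|b(t')\|\dd t'+\int_0^te^{-(1+\delta)(t-t')}\|b(t')\|\dd t'\Big)+Ce^{-(1+\delta)t}.
\end{equation}
In particular $b=O(e^{-\eps t})$. Hence the numbers
\[
\mu_j:=\sup_{t\ge t_0}e^{\eps t+(1+\delta/2-\eps)\min(t,j)}\|b(t)\|
\]
are finite. The weight has logarithmic derivative in $[\eps,1+\delta/2]$. So \eqref{boot} gives $\mu_j\le Ct_0^{-1}\mu_j+C_{t_0}$, with $C$ independent of $t_0$ and both constants independent of $j$. Fixing $t_0$ large and letting $j\to\infty$, we get $b=O(e^{-(1+\delta/2)t})$. This means that
\begin{equation}\label{adecay}
\int_0^{2\pi}\|a(\rho e^{i\vartheta})\|^2\dd\vartheta\le C\rho^{-2+\delta},\qquad0<\rho<1 .
\end{equation}
In particular $a\in\OO$.

\emph{Step 2: the wave function.} Let $\psi:=-G_0Sua$. The Fourier transforms of $ua$ and $Pua$ were given in the proof of Proposition \ref{BS}, and $P^{-1}ua$ is, up to sign, the reflection of $Pua$ in $x$. With $\Omega=\max(|p|,|p'|)$ we have
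\[
\int_{\R^2}\frac{\min(|k|,1)^2}{(|k|^2+|p|^2)^2}\dd k\le C\ln\big(2+|p|^{-1}\big),\qquad
\int_{\R^2}\big(1+|p|^{-2\eta}\big)\frac{\min(\Omega,1)^2}{\Omega^4}\dd p\le C\big(1+|p'|^{-2\eta}\big).
\]
Since $2\eta<\delta$, these bounds and \eqref{adecay} show that
\begin{equation}\label{psi}
(1+|p|^{-\eta})\hat\psi\in L^2(\R^4).
\end{equation}
The equation $B_0g=0$ says that $Ja=u\psi$. Hence $\psi\ne0$, and
\[
M(\kappa)a=u(G_\kappa-G_0)Sua=\kappa^2uG_\kappa\psi .
\]
It follows that
\[
\kappa^{-2}\la a,M(\kappa)a\ra=-\tfrac13\la\psi,(-\Delta)G_\kappa\psi\ra\longrightarrow-\tfrac13\|\psi\|^2 .
\]
Finally, by the Cauchy--Schwarz inequality,
\[
\|(uG_\kappa\psi)(p)\|=\Big\|\int_{\R^2}\frac{\chi(k)\hat\psi(k,p)}{|k|^2+\omega^2}\dd k\Big\|\le CL^{1/2}\|\hat\psi(\cdot,p)\|_{L^2}.
\]
Since $\omega^{-1}\le\kappa^{\eta-1}|p|^{-\eta}$, the second assertion follows from \eqref{Ustar} and \eqref{psi}.
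\end{proof}

We now remove $\NN$ without moving any negative eigenvalue. Let $g_1,\dots,g_d$ be a real basis of $\NN$, and let $\iota:\C^d\to\OO$ send the $j$-th basis vector to $U_0g_j$. By Lemma \ref{zero}, for small $\kappa$ the matrix $\Gamma:=\iota^*M\iota$ is negative definite, with $\|\Gamma^{-1}\|\le C\kappa^{-2}$. Choose real $\zeta_j$ in the sector $\ell=1$, as in \eqref{Xi}, so that the matrix $\la\zeta_i,U_0g_j\ra$ is invertible. Set
\[
\Pi:=1-\iota\Gamma^{-1}\iota^*M,\qquad
\widetilde M:=\Pi^*M\Pi+\Xi=M-M\iota\Gamma^{-1}\iota^*M+\Xi .
\]
If $d=0$, then simply $\widetilde M=M$.

\begin{Lemma}\label{modified}
For small $\kappa$ we have $\dim\ker\widetilde M(\kappa)=\dim\ker M(\kappa)$, and $\la a,\partial_L\widetilde Ma\ra>0$ whenever $0\ne a\in\ker\widetilde M(\kappa)$. The family $B^L:=-U_\kappa^*\widetilde MU_\kappa$ satisfies Condition 2 with $B=B_0-\Xi_0$, with $s=\frac43$, and with $\widehat K$ given by \eqref{Khat}.
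\end{Lemma}

\begin{proof}
The operator $\Pi$ is a projection with kernel $\operatorname{Ran}\iota$. It is the identity on $\ker M$, and it satisfies $\iota^*M\Pi=0$ and $\Pi^*M\Pi=M\Pi$. Applying $\iota^*$, we see that $\widetilde Ma=0$ if and only if $M\Pi a=0$ and $\la\zeta_j,a\ra=0$ for all $j$. So $\Pi$ maps $\ker\widetilde M$ bijectively onto $\ker M$.

The range of $\partial_L\Pi$ lies in $\operatorname{Ran}\iota$. Hence $\partial_L\widetilde M=\Pi^*(\partial_LM)\Pi$, and the positivity follows from \eqref{mono} and Proposition \ref{BS}.

By Lemma \ref{zero}, $\|U_\kappa^*M\iota\Gamma^{-1}\iota^*MU_\kappa\|\le C\kappa^{2\eta}L$. This term and $U_\kappa^*\Xi U_\kappa-\Xi_0$ can therefore be included in $\mathcal E_L$. Thus (a)--(c) hold, with $R-\Xi_0$ in place of $R$. For (d), let $f\in\YY_\eps$ satisfy $(B_0-\Xi_0)f=0$. Pairing with the $g_j$ gives $\la U_0^*\zeta_i,f\ra=0$ for all $i$. Then $f\in\NN$, and so $f=0$.
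\end{proof}

\subsection{Proof of Theorem \ref{main}}

Apply Theorem \ref{abstract} to the family in Lemma \ref{modified}. By Proposition \ref{BS}, for large $L$ the number $-e^{-2L}$ is an eigenvalue of $H$ in $\HH_1$ if and only if $\ff(L)=0$, and it is then simple. For large $n$ the function $\ff$ has a zero in $[t_n-1,t_n+1]$, and every large zero lies in one of these intervals. We show that each interval contains only one.

Let $L_0$ be a zero in $[t_n-1,t_n+1]$, and let $\kappa_0=e^{-L_0}$. The vector $a_L:=U_\kappa f_L$ is continuous in $L$, and $\widetilde M(\kappa_0)a_{L_0}=0$. By Theorem \ref{abstract}(i),
\[
\big\la\big(\widetilde M(\kappa)-\widetilde M(\kappa_0)\big)a_{L_0},a_L\big\ra
=\la a_{L_0},\widetilde M(\kappa)a_L\ra=\ff(L)\,\la U_\kappa^{-1}a_{L_0},\one_Lw\ra .
\]
Divide by $L-L_0$ and let $L\to L_0$. The last factor tends to $\la f_{L_0},\one_{L_0}w\ra\ne0$. So $\ff$ is differentiable at $L_0$, and
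\[
\ff'(L_0)\,\la f_{L_0},\one_{L_0}w\ra=\la a_{L_0},\partial_L\widetilde M\,a_{L_0}\ra>0 .
\]
By Theorem \ref{abstract}(iii), $(-1)^n\ff'>0$ at every zero of $\ff$ in the interval. A continuous function with this property has at most one zero there.

Call this zero $L_n$. By Theorem \ref{abstract}(ii) and \eqref{tn},
\[
L_n=e^{3\pi n/4+\theta}-c_*+O(e^{-3\pi n/4}).
\]
Only finitely many eigenvalues lie below any given negative number. So after a shift of the index, which changes $\theta$ by a multiple of $3\pi/4$, we have $E_n=-e^{-2L_n}$ for large $n$. Finally, \eqref{Khat} and \eqref{cstar} with $s=\frac43$ give
\[
c_*=2-8\ln\tfrac43+\tfrac9{73}\Big(6\ln\tfrac43-2-\tfrac{16}9\Big)=\frac{112-530\ln\frac43}{73}.
\]
Thus $e^{2c_*}$ is the constant $\mathcal C$ of \eqref{const}. This proves \eqref{law} for $r_0=1$, and the general case follows by scaling. \qed

\begin{thebibliography}{VFJZ14}

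\bibitem[BFT26]{BFT} G. Basti, D. Ferretti and A. Teta, \emph{A zero-range model for the Efimov effect in the Born--Oppenheimer approximation}, arXiv:2601.20762.

\bibitem[Ef70]{Ef} V. Efimov, \emph{Energy levels arising from resonant two-body forces in a three-body system}, Phys. Lett. B \textbf{33} (1970), 563--564.

\bibitem[FFT23]{FFT} D. Fermi, D. Ferretti and A. Teta, \emph{Rigorous derivation of the Efimov effect in a simple model}, arXiv:2306.12157.

\bibitem[GWY15]{GWY} C. Gao, J. Wang and Z. Yu, \emph{Revealing the origin of super-Efimov states in the hyperspherical formalism}, Phys. Rev. A \textbf{92} (2015), 020504(R).

\bibitem[Gr14]{Gr} D. K. Gridnev, \emph{Three resonating fermions in flatland: proof of the super Efimov effect and the exact discrete spectrum asymptotics}, J. Phys. A \textbf{47} (2014), 505204; arXiv:1405.1787.

\bibitem[MPR22]{MPR} P. Miranda, D. Parra and G. Raikov, \emph{Spectral asymptotics at thresholds for a Dirac-type operator on $\mathbb Z^2$}, arXiv:2209.01246.

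\bibitem[NE17]{NE} P. Naidon and S. Endo, \emph{Efimov physics: a review}, Rep. Prog. Phys. \textbf{80} (2017), 056001; arXiv:1610.09805.

\bibitem[NMS13]{NMS} Y. Nishida, S. Moroz and D. T. Son, \emph{Super Efimov effect of resonantly interacting fermions in two dimensions}, Phys. Rev. Lett. \textbf{110} (2013), 235301.

\bibitem[RS78]{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.

\bibitem[So93]{So} A. V. Sobolev, \emph{The Efimov effect. Discrete spectrum asymptotics}, Comm. Math. Phys. \textbf{156} (1993), 101--126.

\bibitem[Ta93]{Ta} H. Tamura, \emph{The Efimov effect of three-body Schr\"odinger operators: asymptotics for the number of negative eigenvalues}, Nagoya Math. J. \textbf{130} (1993), 55--83.

\bibitem[VFJZ14]{VFJZ} A. G. Volosniev, D. V. Fedorov, A. S. Jensen and N. T. Zinner, \emph{Borromean ground state of fermions in two dimensions}, J. Phys. B \textbf{47} (2014), 185302.

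\bibitem[Ya74]{Ya} D. R. Yafaev, \emph{On the theory of the discrete spectrum of the three-particle Schr\"odinger operator}, Math. USSR-Sb. \textbf{23} (1974), 535--559.

\end{thebibliography}

\end{document}
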